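# A short proof of Zariski's theorem for nodal separators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosas proved that two nodal separators are equisingular if and only if they are topologically equivalent. His proof modifies a given equivalence until it matches two approximating analytic curves, and then applies Zariski's theorem for curves. We give a direct proof that needs neither step. The two sides of a separator have natural infinite cyclic coverings, and we read the equisingularity type from their Lefschetz numbers.

## 1. Introduction

### Definitions and statement

Let $(V,p)$ be a germ of smooth complex surface. A *nodal separator* at $p$ is a germ of set $S$ whose strict transform, after finitely many blow-ups over $p$, is the germ

$$\{|y|^a=|x|^b\},\qquad a,b>0,\quad b/a\notin\mathbb Q, \tag{1}$$

in holomorphic coordinates centred at some point. Up to rescaling $y$, these are the invariant sets $|y|=c|x|^\lambda$ of the node $x\partial_x+\lambda y\partial_y$, with $\lambda=b/a$; see [MM, CR, R]. We call $a,b$ the *weights* of $x,y$. Multiplying both weights by the same positive number does not change $S$.

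Put $u=\arg x/2\pi$ and $v=\arg y/2\pi$. The *Levi foliation* of $S\setminus\{p\}$ is defined by the closed form

$$\eta=a\,dv-b\,du .$$

Blow up the origin in (1). If $a<b$, the strict transform meets the new exceptional curve only at the origin of the chart $(x,y/x)$. There it again has the form (1), with weights $(a,b-a)$. The case $a>b$ is symmetric. Hence the points of $S$ equal or infinitely near to $p$ form a single sequence $p_0=p,p_1,p_2,\dots$

Let $M_0=V$, and let $M_{j+1}\to M_j$ be the blow-up of $p_j$, with exceptional curve $E_{j+1}$. Strict transforms keep their names. Set

$$I_j=\{\,i:\ 1\le i\le j,\ p_j\in E_i\,\},\qquad d_j=|I_j|.$$

Thus $d_0=0$, while for $j\ge1$ we have $j\in I_j$ and $d_j\in\{1,2\}$.

Objects attached to a second separator $\tilde S\subset(\tilde V,\tilde p)$ carry a tilde. We use the definitions of [R].

- $S$ and $\tilde S$ are *equisingular* if the bijection $p_j\mapsto\tilde p_j$ preserves proximity. Since $p_j$ is proximate to $p_{i-1}$ exactly when $i\in I_j$, this means that $I_j=\tilde I_j$ for all $j$.
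- $S$ and $\tilde S$ are *topologically equivalent* if some germ of orientation-preserving homeomorphism $(V,p)\to(\tilde V,\tilde p)$ maps $S$ onto $\tilde S$ and Levi leaves onto Levi leaves.

**Theorem** (Rosas [R, Theorem 2]). *Two nodal separators are equisingular if and only if they are topologically equivalent.*

### Previous work

The corresponding theorem for plane branches is classical. Its harder half, that the topology determines the equisingularity type, is due to Burau [B] and Zariski [Z].

For separators, the only earlier proof I know is that of Rosas. His proof of the harder half [R, §§4–6] thickens $S$ to a family of separators, extends the homeomorphism along Poincaré geodesics in the leaves, and rescales it until it is monomial on $S$. He then deforms it into an equivalence between two branches approximating $S$ and $\tilde S$, and applies Zariski's theorem to them.

### What is new

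The contribution of this paper is a shorter and more elementary proof. It never modifies the homeomorphism. It uses no approximating curves, no Puiseux expansions, and no form of the Burau–Zariski theorem. Its inputs are standard facts about blow-ups and circle bundles, the Mayer–Vietoris sequence, and the Lefschetz fixed point theorem.

The link of $S$ is a torus, which cuts the link of $p$ into two sides. Mayer–Vietoris splits the class of $\eta$ into one class on each side. The Lefschetz numbers of the associated cyclic coverings determine a step function $\delta$ (§§3–4), and $\delta$ determines the sets $I_j$ (§2). This argument does not need the orientation hypothesis.

Section 5 proves the converse, including an extension step that is asserted without proof in [R, §3].

### Borrowed ideas

The polar coordinates and the Lefschetz computation follow A'Campo [A]. Recovering a resolution from such data is in the spirit of [B, Z] and, for plane valuations, of [CDGH]. The slope argument in §4 is the classical rotation number argument. A version of it appears in [R], as do the radial map of §3 and the continued fraction argument of §5. Cutting off flows, as in §5, is the method used for branches by Fortuny Ayuso [F]. All these arguments are given in full below.

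## 2. A step function that encodes the blow-ups

Blow up (1) repeatedly. Since $b/a$ is irrational, each coordinate eventually has the smaller weight, and at that step its zero set becomes an exceptional curve. So for every large $k$, the separator has the form (1) at $p_k$, with

$$E_k=\{x=0\},\qquad E_l=\{y=0\}\quad\text{for some } l<k.$$

Fix such a $k$, together with these coordinates and weights $a,b$. Then $d_j=2$ for $j\ge k$.

As $t\to0^+$, the arc $\gamma(t)=(t^a,t^b)$ in $S$ tends to $p_j$ in every $M_j$. For a nonzero holomorphic germ $f$ at $p_j$, define $\nu(f)$ by $|f(\gamma(t))|\asymp t^{\nu(f)}$. This order exists because distinct monomials in the coordinates (1) have distinct weights. Put

$$e_j=\min\{\nu(f): f(p_j)=0\},\qquad w_{ij}=\nu(\text{a local equation of }E_i\text{ at }p_j)\quad(1\le i\le j).$$

Then $e_j$ is the smaller of the orders of any two local coordinates at $p_j$, and $I_j=\{i:w_{ij}>0\}$. Also $w_{kk}=a$ and $w_{lk}=b$.

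When $p_j$ is blown up, its maximal ideal pulls back to the ideal of $E_{j+1}$, and each $E_i$ through $p_j$ pulls back to $E_i+E_{j+1}$. Therefore

$$w_{j+1,j+1}=e_j,\qquad w_{i,j+1}=\begin{cases}w_{ij}-e_j&\text{if } i\in I_j,\\ 0&\text{if } i\le j,\ i\notin I_j.\end{cases}\tag{2}$$

By analogy with the multiplicities in the total transform of a curve, define

$$m_0=0,\qquad m_{j+1}=e_j+\sum_{i\in I_j}m_i. \tag{3}$$

This sequence increases strictly to infinity. Define $\delta:[0,\infty)\to\{0,1,2\}$ by

$$\delta(r)=d_j\qquad\text{for } m_j\le r<m_{j+1}.$$

**Lemma 1.** *The function $\delta$ determines all the $e_j$, $w_{ij}$ and $I_j$.*

*Proof.* The first jump of $\delta$ is at $m_1=e_0$. Suppose that $e_0,\dots,e_{j-1}$ are known. By (2) and (3), so are the $w_{ij}$, the set $I_j$ and the number $m_j$. It remains to find $e_j$.

If $d_j=2$, the equations of the two exceptional curves through $p_j$ are local coordinates. So $e_j=\min_{i\in I_j}w_{ij}$.

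If $d_j=1$, let $r$ be the least number $\ge m_j$ with $\delta(r)=2$. Then

$$e_j\le w_{jj}\qquad\text{and}\qquad e_j=m_{j+1}-m_j\le r-m_j .$$

If the first inequality is strict, then $d_{j+1}=2$ by (2), so the second is an equality. Hence $e_j=\min(w_{jj},\,r-m_j)$. ∎

Now work in $M_k$, with $E=E_1\cup\dots\cup E_k$. Let $\chi_i$ be the Euler characteristic of $E_i$ minus the double points of $E$.

**Lemma 2.**

(a) *$\delta(r)$ is the sum of the $\chi_i$ over those $i\in\{1,\dots,k\}$ with $m_i\le r$.*

(b) *$(m_1,\dots,m_k)$ is the unique solution of the system $\sum_{j=1}^k(E_i\cdot E_j)\,m_j=-w_{ik}$, $1\le i\le k$.*

*Proof.* (a) The sphere $E_i$ is created with $d_{i-1}$ double points. Blowing up $p_i$ adds $2-d_i$ more, a number which is $0$ for $i=k$. Any later centre on $E_i$ is already a double point, and blowing it up does not change the count. So $\chi_i=d_i-d_{i-1}$, which is the jump of $\delta$ at $m_i$.

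(b) Let $D_j=\sum_{i\le j}m_iE_i$ on $M_j$. By (3), $D_{j+1}$ is the pull-back of $D_j$ plus $e_jE_{j+1}$. Thus $D_{j+1}\cdot E_{j+1}=-e_j$. For $i\le j$, the difference $D_{j+1}\cdot E_i-D_j\cdot E_i$ is $e_j$ if $i\in I_j$, and $0$ otherwise. By (2) and induction, $D_j\cdot E_i=-w_{ij}$. The solution is unique because the intersection matrix is negative definite. ∎

## 3. The two sides of a separator

Cohomology has real coefficients throughout.

### Polar coordinates

Take the real oriented blow-up of $M_k$ along $E$ (see [A, P]). That is, in each chart, replace the local equation $z$ of each $E_i$ by polar coordinates $(|z|,\arg z)\in[0,\infty)\times S^1$. The result is a manifold with corners whose interior is $V\setminus\{p\}$. Its boundary $\Sigma$ is the union of the preimages $\Sigma_i$ of the $E_i$, and has the usual plumbing description [Mu]:

- $\Sigma_i$ is the normal circle bundle of $E_i$, pulled back to the compact surface $F_i$ obtained from $E_i$ by replacing each double point with a boundary circle. Thus $\chi(F_i)=\chi_i$. Let $\mu_i$ denote a positively oriented fibre.
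- Two pieces $\Sigma_i,\Sigma_j$ meet only if $E_i,E_j$ do. They then meet in a torus with homology basis $\mu_i,\mu_j$.
- Since the normal bundle of $E_i$ has Euler number $E_i\cdot E_i$, we have

$$\sum_j(E_i\cdot E_j)\,\mu_j=0\quad\text{in }H_1(\Sigma_i). \tag{4}$$

Let $T=\Sigma_k\cap\Sigma_l$ be the torus over $p_k$, with coordinates $(u,v)\in\mathbb R^2/\mathbb Z^2$. The dual graph of $E$ is a tree. So $T$ cuts $\Sigma$ into two compact connected *sides* $A\supset\Sigma_k$ and $B\supset\Sigma_l$, with $A\cap B=T$.

**Lemma 3.** *A punctured neighbourhood of $p$ can be identified with $\Sigma\times(0,1)$ so that the sets $\Sigma\times(0,\varepsilon)$ form a basis of punctured neighbourhoods, and $S\setminus\{p\}$ becomes $T\times(0,1)$ with the same angles $(u,v)$.*

*Proof.* Choose a vector field pointing inwards along $\Sigma$ and equal to $\partial_{|x|}+\partial_{|y|}$ in polar coordinates near each corner. Its flow gives such an identification for the cone $\{|x|=|y|\}$ at $p_k$ in place of $S$.

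After a rescaling $(x,y)\mapsto(R^ax,R^by)$, the chart at $p_k$ contains the closed unit bidisc. Consider the map

$$(tx,ty)\longmapsto(t^ax,t^by),\qquad \max(|x|,|y|)=1,\quad 0\le t\le1,$$

extended by the identity outside the bidisc. It is a homeomorphism of $M_k$ that preserves $E$ and the angles, and it carries the cone onto $S$. ∎

### Splitting the Levi class

A punctured ball fits between two of the sets $\Sigma\times(0,\varepsilon)$, so $H^1(\Sigma)=H^2(\Sigma)=0$. By Mayer–Vietoris, the difference of restrictions is an isomorphism

$$H^1(A)\oplus H^1(B)\ \xrightarrow{\ \sim\ }\ H^1(T). \tag{5}$$

Hence there are unique classes $\alpha\in H^1(A)$ and $\beta\in H^1(B)$ with $\alpha|_T-\beta|_T=[\eta]$.

**Lemma 4.** *We have $\alpha(\mu_i)=m_i$ if $\Sigma_i\subset A$, and $\beta(\mu_i)=m_i$ if $\Sigma_i\subset B$.*

*Proof.* Call these values $n_i$. On $T$ we have $\eta(\mu_l)=a$ and $\eta(\mu_k)=-b$. Therefore

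$$\alpha(\mu_l)=n_l+a,\qquad \beta(\mu_k)=n_k+b.$$

Apply $\alpha$ or $\beta$ to (4), according to the side containing $\Sigma_i$. We find that $\sum_j(E_i\cdot E_j)n_j$ equals $-a$ for $i=k$, equals $-b$ for $i=l$, and vanishes otherwise. This is the system of Lemma 2(b). ∎

### Lefschetz numbers

**Lemma 5.** *Let $(P,\omega)$ be $(A,\alpha)$ or $(B,\beta)$. The set of pairs $(m_i,\chi_i)$ with $\Sigma_i\subset P$ and $\chi_i\ne0$ depends only on the homotopy type of $P$ equipped with the class $\pm\omega$.*

*Proof.* Both summands in (5) are nonzero by Lemma 4, so both have dimension one. The periods of $\omega$ therefore form a group $c\mathbb Z$ with $c>0$. By Lemma 4, the numbers $N_i=m_i/c$, for $\Sigma_i\subset P$, are distinct positive integers.

Let $P'\to P$ be the infinite cyclic covering defined by $\omega/c:\pi_1(P)\to\mathbb Z$. Let $\tau$ be either generator of its deck group. For $n\ge1$ we compute the Lefschetz number

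$$\Lambda_n=\sum_q(-1)^q\operatorname{tr}\big(\tau^n_*\mid H_q(P';\mathbb R)\big).$$

Each circle fibre of $\Sigma_i$ lifts to $N_i$ lines, which $\tau$ permutes cyclically. Collapsing each line to a point gives a homotopy equivalence, commuting with $\tau$, from the preimage of $\Sigma_i$ to an $N_i$-sheeted covering of $F_i$. On this compact surface, $\tau^n$ is the identity if $N_i\mid n$, and has no fixed point otherwise. Its Lefschetz number is accordingly $N_i\chi_i$ or $0$.

The same argument, with a boundary circle in place of $F_i$, gives Lefschetz number $0$ over each torus $\Sigma_i\cap\Sigma_j$. By Mayer–Vietoris, $H_*(P';\mathbb R)$ is finite-dimensional and

$$\Lambda_n=\sum_{\Sigma_i\subset P,\ N_i\mid n}N_i\chi_i .$$

By induction on $n$, these numbers determine the pairs $(N_i,\chi_i)$ with $\chi_i\neq0$. Finally, $m_i=cN_i$, and both $c$ and the $\Lambda_n$ are homotopy invariants of $(P,\pm\omega)$. ∎

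## 4. Topological equivalence implies equisingularity

Let $h$ be a topological equivalence from $S$ to $\tilde S$. Choose $k$ large enough for both separators, and use the identifications of Lemma 3.

**Step 1: $h$ matches the tori and the sides.** Let $\operatorname{pr}$ denote projection to the first factor. For small $\varepsilon$, define $g:\Sigma\to\tilde\Sigma$ and $g':\tilde\Sigma\to\Sigma$ by

$$g(z)=\operatorname{pr}h(z,\varepsilon),\qquad g'(z)=\operatorname{pr}h^{-1}(z,\varepsilon).$$

Slide the second coordinate of $h(z,\varepsilon)$ linearly to $\varepsilon$ and apply $\operatorname{pr}\circ h^{-1}$. This gives a homotopy from the identity to $g'g$. The same construction works for $gg'$.

All these maps and homotopies respect the tori and their complements. So $g$ restricts to homotopy equivalences from $T$ to $\tilde T$, and from $A,B$ to $\tilde A,\tilde B$ in some order.

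**Step 2: $h$ matches the Levi classes.** Lift $g|_T$ to $G:\mathbb R^2\to\mathbb R^2$. Let $L\in GL_2(\mathbb Z)$ be the induced map on homology. Then $G-L$ is periodic, hence bounded.

Regard $\eta,\tilde\eta$ as linear forms on $\mathbb R^2$. The line $t\mapsto(at,bt)$ projects into a Levi leaf at level $\varepsilon$, and $h$ maps this leaf into a leaf. So the continuous function $t\mapsto\tilde\eta(G(at,bt))$ takes values in one coset of the countable group $\tilde\eta(\mathbb Z^2)$. It is therefore constant.

Dividing by $t$ and letting $t\to\infty$ gives $\tilde\eta(L(a,b))=0$. Hence $\tilde\eta\circ L$ is a nonzero multiple of $\eta$. Keeping $g$ and multiplying $\tilde a,\tilde b$ by a common positive factor, we may assume that

$$g^*[\tilde\eta]=\pm[\eta].$$

**Step 3: conclusion.** By the injectivity of (5), $g$ pulls back each of $\tilde\alpha,\tilde\beta$ to the class on the corresponding side of $\Sigma$, up to sign. By Lemma 5, the two separators have the same pairs $(m_i,\chi_i)$ with $\chi_i\ne0$. By Lemma 2(a), $\delta=\tilde\delta$. By Lemma 1, $I_j=\tilde I_j$ for all $j$. ∎

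**Remark.** Lemma 1 also gives $l=\tilde l$ and $(a,b)=(\tilde a,\tilde b)$. Since $\eta$ is injective on $\mathbb Z^2$, the equation $\eta\circ L=\pm\eta$ forces $L=\pm\mathrm{id}$. So the eigenvalue at $p_k$ is invariant, and $h$ acts on $H_1(S\setminus\{p\})$ by $\pm\mathrm{id}$. These facts require a further argument in [R, §7].

## 5. Equisingularity implies topological equivalence

Assume that $I_j=\tilde I_j$ for all $j$. Call a germ of biholomorphism $(M_j,p_j)\to(\tilde M_j,\tilde p_j)$ *adapted* if it maps $E_i$ to $\tilde E_i$ for each $i\in I_j$.

**Lemma 6.** *Every adapted germ extends to a diffeomorphism between neighbourhoods of the preimages of $p$ and $\tilde p$ that maps $E_i$ onto $\tilde E_i$ for all $i\le j$.*

*Proof.* The case $j=0$ is trivial. Assume the lemma for $j$, and let $\phi$ be an adapted germ at $p_{j+1}$.

Take coordinates at $p_j$ and $\tilde p_j$ in which the exceptional curves are axes. The point $p_{j+1}$ is a tangent direction at $p_j$, and it is the direction of $E_i$ exactly when $i\in I_{j+1}$. The same holds with tildes. Since $GL_2(\mathbb C)$ is transitive on triples of distinct directions, some adapted linear map sends $p_{j+1}$ to $\tilde p_{j+1}$.

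Extend this linear map by induction. The extension is holomorphic near $p_j$, so it lifts to a diffeomorphism $\Psi$ at level $j+1$ that is holomorphic near $E_{j+1}$.

Now $\theta=\Psi^{-1}\phi$ is a germ of automorphism of $(M_{j+1},p_{j+1})$ preserving each exceptional curve through that point. Take coordinates in which these one or two curves are axes. The maps $z\mapsto\theta(tz)/t$ join $\theta$ to its linear part, and the group of invertible complex linear maps preserving each of these axes is connected. So there is a smooth path $\theta_t$ of such germs from the identity to $\theta$.

The time-dependent vector field $\dot\theta_t\circ\theta_t^{-1}$ vanishes at the origin and is tangent to these axes. Multiply it by a real cut-off function that has small support and equals $1$ near the origin. The time-one map $\Theta$ of the resulting field preserves every $E_i$ and equals $\theta$ near $p_{j+1}$. Thus $\Psi\Theta$ extends $\phi$. ∎

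Choose $k$ large enough for both separators, with coordinates as in §2. Since $I_k=\tilde I_k$, we have $l=\tilde l$.

Each further blow-up subtracts the smaller weight from the larger. The new point stays on the strict transform of the curve whose equation had the larger weight. So the sets $I_j$, for $j\ge k$, record the steps of the subtractive Euclidean algorithm on $(a,b)$, and hence the continued fraction of $b/a$. It follows that $b/a=\tilde b/\tilde a$.

The adapted germ $(\tilde x,\tilde y)=(x,y)$ therefore maps $S$ onto $\tilde S$ and Levi leaves onto Levi leaves. Extend it by Lemma 6 to a connected neighbourhood of $E$. The extension preserves orientation, because it is holomorphic on an open set. It maps $E$ onto $\tilde E$, so it descends to a homeomorphism $(V,p)\to(\tilde V,\tilde p)$. This is a topological equivalence, and the Theorem is proved. ∎
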